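\documentclass{amsart}
\usepackage{amssymb,latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\def\co{\colon\thinspace}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ev}{\mathrm{ev}}

\begin{document}

\title{Minimality of symplectic sums via loops of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{53D35, 53D45}

\begin{abstract}
Usher determined when a symplectic sum of $4$-manifolds along a surface $F$ of positive genus is minimal. We give a short proof of his theorem. The main task is to understand the holomorphic spheres in a summand on which the adjoint class $K+F$ is negative. If such a sphere meets $F$, we drag it around two loops in $F$ that cross once, and a cup product calculation shows that it has square zero. This step requires neither Seiberg--Witten theory nor any classification of the summands.
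\end{abstract}

\maketitle

\section{Introduction}

Suppose that, for $i=1,2$, $F_i$ is a closed connected symplectic surface in a closed connected symplectic $4$-manifold $(X_i,\omega_i)$, and that the two surfaces have the same genus $g$, the same area, and opposite self-intersection numbers. Identify the surfaces symplectically. An isomorphism $\phi$ from the normal bundle of $F_1$ to the dual of that of $F_2$ then matches up the boundaries of tubular neighborhoods $\nu_i$ of the $F_i$. Gompf \cite{G} and McCarthy--Wolfson \cite{MW} constructed a symplectic form, well defined up to deformation, on the resulting \emph{symplectic sum}
\[ Z=X_1\#_{F_1=F_2}X_2=(X_1\setminus\nu_1)\cup_{\phi}(X_2\setminus\nu_2). \]

An \emph{exceptional sphere} is an embedded symplectic sphere of square $-1$, and a symplectic $4$-manifold without one is \emph{minimal}. The purpose of this note is to give a simple proof of the following result.

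\begin{theorem}[Usher \cite{U}]\label{main}
Suppose that $g\geq 1$.
\begin{itemize}
\item[(i)] $Z$ is not minimal if there is an exceptional sphere in $X_1\setminus F_1$ or in $X_2\setminus F_2$.
\item[(ii)] Suppose that $X_1$ is an $S^2$-bundle over a genus $g$ surface, with $F_1$ as a section. Then $Z$ is minimal exactly when $X_2$ is. The same holds with the indices exchanged.
\item[(iii)] If neither (i) nor (ii) applies, then $Z$ is minimal.
\end{itemize}
\end{theorem}

The substance of the theorem is (iii). It implies Stipsicz's conjecture on fiber sums of Lefschetz fibrations, as well as the minimality of the manifolds in Gompf's geography theorem; see \cite[Section 4]{U}.

Building on work of Li and Stipsicz \cite{LS}, Usher reduces (iii) to showing that the adjoint class of $F_i$ is nonnegative on holomorphic spheres. He checks this separately for five types of ambient manifold, using Taubes's curves in the canonical class, Liu's theorems on manifolds with $b^+=1$, the structure of rational and ruled manifolds, and the Friedman--Morgan analysis of chambers for rational surfaces. The later study of adjoint classes by Li and Zhang \cite{LZ} also rests on Seiberg--Witten theory, as does Baykur's short proof \cite{B} of the special case conjectured by Stipsicz. Sums along spheres were treated by Dorfmeister \cite{D}.

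We keep Usher's reduction and replace the five verifications by a direct argument, valid in any pair $(X,F)$. A sphere on which the adjoint class is negative has enough deformations for its intersection points with $F$ to be moved independently. Moving one of them around a loop $\gamma\subset F$ sweeps out a map $w_\gamma\co S^1\times S^2\to X$. If the sphere has class $A$ and the loops $\gamma,\delta$ cross once, the triple intersection number of $w_\gamma$, $w_\delta$ and $A$ is a nonzero multiple of $A^2$. It is also zero, because $H^1(S^2)=0$. So $A^2=0$, and the sphere is a fiber of a ruling.

The proof of (iii) thus uses only the basic theory of holomorphic spheres. Gauge theory appears once, in (ii), whose hypothesis concerns only the smooth structure of $(X_1,F_1)$. There we quote the fact that minimality is a diffeomorphism invariant.

Several ingredients are borrowed. Moving spheres by means of point constraints, and recognizing a ruling from a compact moduli space, go back to Gromov \cite{Gr} and McDuff \cite{M}. The work closest in method is McDuff's study of immersed spheres \cite{M2}, though we do not use its main theorem. Smoothing a union of rational curves to obtain one that moves is a familiar device in algebraic geometry \cite{KMM}. The loop argument is a topological counterpart of the classical fact that distinct points on a curve of positive genus are not linearly equivalent.

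Section \ref{degen} fixes conventions and carries out the reduction. Section \ref{spheres} contains the new argument and completes the proof.

\section{Nonminimal sums give rise to $(K+F)$-negative spheres}\label{degen}

All almost complex structures $J$ are tame, and all dimensions are real. A \emph{$J$-sphere} is a nonconstant $J$-holomorphic map from $S^2$, taken up to reparametrization. Each $J$-sphere covers a simple one, and immersed $J$-spheres are simple. A \emph{stable curve} is a stable $J$-holomorphic map of genus zero. From \cite{MS} we use Gromov compactness, positivity of intersections, and the adjunction inequality: a simple $J$-sphere of class $A$ in a $4$-manifold satisfies
\begin{equation}\label{adj}
A^2\geq c_1(A)-2,\quad\mbox{with equality if and only if it is embedded.}
\end{equation}
We also use the persistence of exceptional spheres (\cite[Section 3]{M}, \cite[Chapter 5]{We}):
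\begin{itemize}
\item[(E)] The class of an exceptional sphere is still represented by an exceptional sphere after any deformation of the symplectic form, and it is represented by a stable curve for every tame $J$.
\end{itemize}

Let $F$ be a closed connected symplectic surface of positive genus in a closed connected symplectic $4$-manifold $X$, with closed tubular neighborhood $\nu$, and let $J$ preserve $TF$. Since $\pi_2(\nu)=0$, no $J$-sphere is contained in $\nu$. In particular a $J$-sphere of class $A$ meets $F$ at finitely many points. Each contributes positively to $A\cdot F$, and contributes $1$ only if it is a transverse intersection.

We call $J$ \emph{generic} if the following hold for every $A\in H_2(X;\mathbb{Z})$.
\begin{itemize}
\item[(G1)] The simple $J$-spheres of class $A$ are regular, and so form a manifold $\M(A)$ of dimension $2c_1(A)-2$.
\item[(G2)] Those having a critical point or a self-tangency lie in countably many smooth families of dimension at most $2c_1(A)-4$.
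\end{itemize}
Because every $J$-sphere leaves $\nu$, the standard transversality theorems for simple curves and their $1$-jets show that $J$ can be made generic by an arbitrarily small perturbation vanishing on $\nu$; see \cite[Section 2.1]{We}, and also \cite[Chapter 3]{MS} and \cite{Ze}. Note that (G1) forces $c_1\geq 1$ on every $J$-sphere.

\begin{definition}
A simple $J$-sphere of class $A$ is $(K+F)$-negative if
\[ c_1(A)>A\cdot F. \]
\end{definition}

Now consider the sum $Z$, and write $F$ for the identified surfaces $F_1=F_2$. We use the usual description of $Z$ as a smoothing of $X_1\cup_F X_2$ (\cite[Theorem 2.1 and its proof]{IP}; see also \cite{TZ}). There are a symplectic $6$-manifold $(\mathcal{Z},\Omega)$ and a proper map $\pi$ from $\mathcal{Z}$ to a disc in $\mathbb{C}$ with these properties:
\begin{itemize}
\item $\pi^{-1}(0)$ is the union of the symplectic submanifolds $X_1$ and $X_2$, which meet transversely along $F$.
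\item Away from $F$, the map $\pi$ is a submersion with symplectic fibers. For $\lambda\neq0$ the fiber $Z_\lambda=\pi^{-1}(\lambda)$ is deformation equivalent to $Z$.
\item Near $F$, the manifold $\mathcal{Z}$ is a neighborhood of the zero section in $L\oplus L^*$, where $L$ is the normal bundle of $F_1$. There $\pi(x,y)=xy$, and $\pi$ is holomorphic for an $\Omega$-compatible almost complex structure.
\end{itemize}
The normal bundle of $Z_\lambda$ is trivial. Along $X_i$, the derivative $d\pi$ is a section of the conormal bundle whose zero set is $F$, cut out transversely and positively. Hence, as in \cite[Lemma 2.2]{IP},
\begin{equation}\label{chern}
c_1(\mathcal{Z})|_{Z_\lambda}=c_1(Z_\lambda),\qquad c_1(\mathcal{Z})|_{X_i}=c_1(X_i)-PD[F].
\end{equation}

Extend the almost complex structure given near $F$ separately over the symplectic vector bundles $\ker d\pi$ and $(\ker d\pi)^{\Omega}$. This gives a $J$ on $\mathcal{Z}$ for which $X_1$, $X_2$ and all the $Z_\lambda$ are almost complex submanifolds. We may assume that $J_i=J|_{X_i}$ is generic for $i=1,2$. Indeed, a small perturbation of $J_i$ away from $F$ is conjugation by an automorphism of $TX_i$ close to the identity. Using a cutoff function, this extends to an automorphism of $T\mathcal{Z}$ that is close to the identity, preserves $\ker d\pi$, and is trivial near the other summand.

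Suppose that $Z$ contains an exceptional sphere. By (E), its class is represented by a stable curve in $Z_\lambda$ for every small $\lambda>0$. These curves are homologous in $\mathcal{Z}$ and have Chern number $1$ there, by (\ref{chern}). As $\lambda\to0$, a subsequence converges to a stable curve in $X_1\cup X_2$. Each component of the limit maps an open set into one of the $X_i$, and so lies in that $X_i$ by unique continuation. Let the nonconstant components be $m_j$-fold covers of simple spheres with classes $A_j\in H_2(X_{i(j)};\mathbb{Z})$. Then (\ref{chern}) gives
\[ 1=\sum_j m_j\big(c_1(A_j)-A_j\cdot F\big), \]
where $c_1(A_j)$ is computed in $X_{i(j)}$. Some term is positive, so we have proved:

\begin{prop}\label{reduce}
If $Z$ is not minimal, then one of the pairs $(X_i,F_i)$ contains a $(K+F)$-negative sphere for some generic almost complex structure.
\end{prop}

\section{$(K+F)$-negative spheres are exceptional spheres or fibers}\label{spheres}

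Fix a pair $(X,F)$ as above, a generic $J$, and a $(K+F)$-negative sphere $u$ of class $A$. Put
\[ d=A\cdot F,\qquad k=c_1(A)-1, \]
so that $0\leq d\leq k$ and $\dim\M(A)=2k$. We first show that, when $k\geq1$, the spheres of class $A$ can be steered by $k$ points, of which $d$ lie on $F$.

Let $\M_l(A)$ be the manifold of \emph{immersed} $J$-spheres of class $A$ with $l$ distinct marked points. The evaluation map
\[ \ev\co\M_k(A)\to X^k \]
is a local diffeomorphism, by the usual automatic transversality argument \cite{Gr,HLS}. Namely, both sides have dimension $4k$. A vector in the kernel of $d(\ev)$ gives a solution of a linear Cauchy--Riemann equation on the normal bundle that vanishes at the $k$ marked points. The zeros of a nontrivial solution are positive and the normal bundle has degree $k-1$, so the solution is zero. Since the sphere is immersed, the variations of the marked points are then zero as well.

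Set
\[ P=F^d\times X^{k-d},\qquad N=\ev^{-1}(P), \]
so that $\ev\co N\to P$ is also a local diffeomorphism.

\begin{lemma}\label{cover}
Suppose that $k\geq1$. There is a connected dense open set $P^\circ\subset P$ over which $\ev\co N\to P$ is a surjective finite covering, and every loop in $P$ is freely homotopic to a loop in $P^\circ$.
\end{lemma}

\begin{proof}
Call a stable curve of class $A$ \emph{bad} unless it is a single immersed sphere. Let $\Delta\subset P$ consist of those $(p_1,\ldots,p_k)$ for which two of the $p_i$ coincide or all of the $p_i$ lie on one bad curve, and let $P^\circ=P\setminus\Delta$. A limit of bad curves is bad, so $\Delta$ is closed by Gromov compactness.

If the images of a sequence in $N$ converge to a point of $P^\circ$, then any Gromov limit of the curves is an immersed sphere, and the marked points stay distinct. So over $P^\circ$ the map $\ev$ is a proper local diffeomorphism, that is, a finite covering.

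We claim that $\Delta$ is covered by countably many smooth images of manifolds of dimension at most $\dim P-2$. This is clear for the diagonals, so consider distinct points $p_i$ on a bad curve. The image of the curve is a union of simple spheres $u_j$, with classes $A_j$ satisfying $A=\sum m_jA_j$ for some $m_j\geq1$. The tuples $(u_j)$ that occur lie in countably many families of dimension at most $2k-2$. If $\sum m_j=1$ this is (G2), and otherwise it follows from (G1), because
\[ \sum_j\big(2c_1(A_j)-2\big)\leq\sum_j m_j\big(2c_1(A_j)-2\big)=2k+2-2\sum_j m_j\leq 2k-2. \]
The curve has intersection number $d$ with $F$ and meets $F$ at the $d$ distinct points $p_1,\ldots,p_d$, so all these intersections are transverse. Locally, then, $p_1,\ldots,p_d$ are smooth functions of $(u_j)$. Each of the other $k-d$ points adds two parameters. The total is at most $2k-2+2(k-d)=\dim P-2$, as claimed.

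It follows that $P^\circ$ is dense and that generic paths and loops in $P$ miss $\Delta$. In particular $P^\circ$ is connected. Since $\ev(N)$ is open, surjectivity will follow once we know that $N\neq\varnothing$. By (G2), $\M(A)$ contains immersed spheres. The evaluation map $\M_1(A)\to X$ is a submersion, because $\M_k(A)\to X^k$ is one. So by Sard's theorem some immersed sphere of class $A$ is transverse to $F$. Marking its $d$ intersections with $F$ and $k-d$ further points gives an element of $N$.
\end{proof}

\subsection{Case 1: $u$ meets $F$}
Here $k\geq d\geq1$. Let $\gamma$ be a loop in $F$, and consider the loop in $P$ whose first coordinate is $\gamma$ and whose other coordinates are constant. By Lemma \ref{cover} it is homotopic to a smooth loop in $P^\circ$, and for some $m_\gamma\geq1$ the $m_\gamma$-fold iterate of the latter lifts to a loop in $N$. The reparametrization group $PSL(2,\mathbb{C})$ is connected, so this loop of spheres can be parametrized by a smooth map
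\[ w_\gamma\co S^1\times S^2\to X, \]
with marked points $z_1(t),\ldots,z_k(t)\in S^2$ for $t\in S^1$.

Since $A\cdot F=d$, the sphere $w_\gamma(t,\cdot)$ meets $F$ only at $z_1(t),\ldots,z_d(t)$, and does so transversely and positively. Thus $w_\gamma$ is transverse to $F$, and $w_\gamma^{-1}(F)$ is the union of the graphs of $z_1,\ldots,z_d$. The first graph maps to a loop of class $m_\gamma[\gamma]$ in $F$, and the others map to contractible loops in $F$. So the $3$-cycle $w_\gamma$ cuts out on $F$ the class $\pm m_\gamma[\gamma]\in H_1(F;\mathbb{Z})$.

As $F$ has positive genus, we can choose loops $\gamma,\delta$ in $F$ with intersection number $1$. Let $\alpha\in H^1(X;\mathbb{Z})$ be Poincar\'e dual to $w_\delta$. Then $\alpha|_F$ is dual to $\pm m_\delta[\delta]$, so
\[ \langle\alpha,[\gamma]\rangle=\pm m_\delta. \]
Now pull back by $w_\gamma$. The class $w_\gamma^*\alpha$ takes the value $\pm m_\gamma m_\delta$ on the graph of $z_1$, which is homologous to $S^1\times\{pt\}$. The class $w_\gamma^*PD(A)$ takes the value $A^2$ on $\{pt\}\times S^2$. Therefore
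\[ \big\langle w_\gamma^*\big(\alpha\cup PD(A)\big),[S^1\times S^2]\big\rangle=\pm m_\gamma m_\delta\,A^2. \]
On the other hand, $\alpha\cup PD(A)$ is Poincar\'e dual to $\alpha\cap A=u_*(u^*\alpha\cap[S^2])$, which vanishes because $H^1(S^2;\mathbb{Z})=0$. Hence $A^2=0$.

Now (\ref{adj}) gives $2\geq c_1(A)>d\geq1$, and we have shown:

\begin{prop}\label{meets}
If a $(K+F)$-negative sphere meets $F$, then its class satisfies $A^2=0$, $c_1(A)=2$ and $A\cdot F=1$.
\end{prop}

\subsection{Case 2: $u$ misses $F$}
Here $d=0$. If $k\geq1$, Lemma \ref{cover} shows that spheres of class $A$ pass through a dense set of points of $X$. By compactness some stable curve of class $A$ then meets $F$, contradicting $A\cdot F=0$. Every simple $J$-sphere disjoint from $F$ is $(K+F)$-negative by (G1), so this proves that
\begin{equation}\label{rigid}
\mbox{every simple $J$-sphere disjoint from $F$ has $c_1=1$.}
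\end{equation}
In particular, by (G2), $u$ is immersed and its self-intersections are transverse.

To see that there are none, we use the standard gluing theorem in the following form \cite[Theorem 0]{S}. \emph{Let $C$ be a stable curve in an almost complex $4$-manifold, with one node and Chern number $2$, whose linearized Cauchy--Riemann operator is onto. Then a neighborhood of $C$ in the space of stable curves is homeomorphic to a $2$-disc, and all its other points have smooth domain.}

Suppose that $u(z)=u(z')$ with $z\neq z'$. Form $C$ from two copies of $u$ by attaching the point $z$ of the first to the point $z'$ of the second. The linearized operator of each copy is onto by (G1). Its kernel contains the infinitesimal reparametrizations, and the values of these at $z$ and $z'$ together span $T_{u(z)}X$, since the two branches are transverse. So the linearized operator of $C$ is onto, and gluing produces $J$-spheres of class $2A$.

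These spheres are simple. Indeed, varying the branch points of a multiple cover gives a family of stable curves of dimension at least $4$, which cannot lie in a $2$-disc. But they have $c_1=2$ and miss $F$, contrary to (\ref{rigid}). So $u$ is embedded, and $A^2=-1$ by (\ref{adj}). Thus:

\begin{prop}\label{misses}
A simple $J$-sphere disjoint from $F$ is an exceptional sphere.
\end{prop}

\subsection{Conclusion of the proof}
The two cases combine as follows.

\begin{prop}\label{ruled}
Suppose that $X\setminus F$ contains no exceptional sphere, and that there is a $(K+F)$-negative sphere for some generic $J$. Then $X$ is an $S^2$-bundle with $F$ as a section.
\end{prop}

\begin{proof}
By Proposition \ref{misses}, every $J$-sphere meets $F$. By Proposition \ref{meets}, the class $A$ of the given sphere has $A^2=0$, $c_1(A)=2$ and $A\cdot F=1$. Each nonconstant component of a stable curve of class $A$ contributes at least its covering multiplicity to $A\cdot F$. Such a curve is therefore a single simple sphere, and $\M(A)$ is a closed surface.

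The members of $\M(A)$ are embedded by (\ref{adj}), and are pairwise disjoint since $A^2=0$. So $\ev\co\M_1(A)\to X$ is an injective local diffeomorphism from a nonempty closed manifold, and hence a diffeomorphism. Forgetting the marked point now makes $X$ an $S^2$-bundle over $\M(A)$. Each fiber meets $F$ once and transversely, so $F$ is a section.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $Z$ is not minimal and that neither $X_i\setminus F_i$ contains an exceptional sphere. By Propositions \ref{reduce} and \ref{ruled}, one of the $X_i$ is an $S^2$-bundle with $F_i$ as a section, and the base then has genus $g$. This proves (iii).

For (i), form the sum using neighborhoods of the $F_i$ that miss the given exceptional sphere. The sphere survives in $Z$, and by (E) minimality does not depend on this choice.

For (ii), we recall why $Z$ is diffeomorphic to $X_2$, as noted in \cite{G} and \cite[Remark 1.3]{U2}. The group of orientation-preserving diffeomorphisms of $S^2$ fixing a point deformation retracts to $SO(2)$. So $X_1$ is the fiberwise one-point compactification of the normal bundle of $F_1$, and the complement of the interior of $\nu_1$ is a linear disc bundle with boundary circle bundle $\partial\nu_1$. The gluing map $\phi\co\partial\nu_1\to\partial\nu_2$ is fiberwise linear, so it extends to a diffeomorphism from this disc bundle to $\nu_2$. Together with the identity on $X_2\setminus\nu_2$, this gives an orientation-preserving diffeomorphism $Z\to X_2$. By theorems of Taubes \cite{T} and Li \cite{Li}, a closed symplectic $4$-manifold is minimal if and only if it contains no smoothly embedded sphere of square $-1$. Hence $Z$ is minimal exactly when $X_2$ is.
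\end{proof}

\end{document}
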